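# The GCIS index: a short proof of a corrected theorem, and an obstruction to the original bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Akagi et al. state that the GCIS grammar of a text supports an index of $O(g)$ words, built in $O(n)$ time, that locates a pattern in $O(m\lg\sigma+\mathrm{occ}_C\lg n\lg\sigma+\mathrm{occ})$ time. We show that their analysis is incorrect. The statement itself would solve an open problem on linear-space range reporting.

We give a short proof of the theorem with the miscounted parameter corrected. We also prove that any two of the three original bounds can be met with at most a logarithmic loss in the third, and that all three hold when $\lg\sigma\le(\lg n)^{1-\delta}$. We neither prove nor refute the original statement for all texts.

## 1. Results

Let $T$ be a text of length $n$ over a polynomial integer alphabet. Its GCIS grammar [11] has $\sigma$ symbols, counting characters and nonterminals. Its right-hand sides have total length $g$. A pattern $P$ has length $m$ and $\mathrm{occ}$ occurrences. We use a word RAM with $\Theta(\lg n)$-bit words, and $\lg x$ means $\max(1,\log_2x)$.

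A *core* of $P$ is a string $C$ of symbols whose expansion is a substring of $P$ and which is parsed within one rule in every occurrence of $P$. Let $\mathrm{occ}_C$ be the number of its occurrences in right-hand sides. The main theorem of [1] is the following.

> **Claim.** An index of $O(g)$ words can be built in $O(n)$ time that locates $P$ in $O(m\lg\sigma+\mathrm{occ}_C\lg n\lg\sigma+\mathrm{occ})$ time, for a selected core $C$.

The search in [1, §4.2] starts at an occurrence of $C$ in the rule of some $Y$. Aligning $P$ with this occurrence determines a window of $m$ positions. While the window sticks out of the expansion of $Y$, and $Y$ is not the start symbol, the search moves up to an occurrence of $Y$ in another rule.

Call a maximal path obtained in this way a *candidate*, and let $\mathrm{cand}_C$ be the number of candidates. The analysis in [1] counts one path per occurrence of $C$. However, the paths branch whenever $Y$ has several occurrences. With the right count, the theorem has a short proof.

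**Theorem 1.** An index of $O(g)$ words can be built in $O(n)$ time that locates $P$ in time
$$O(m\lg\sigma+\mathrm{cand}_C\lg n+\mathrm{occ}).$$

This gives the claimed query time whenever $\mathrm{cand}_C=O(\mathrm{occ}_C\lg\sigma)$, and so whenever the count in [1] is valid. The next theorem explains why I fall short of the Claim in general.

**Theorem 2.**

- (a) There are inputs with $m=7$ and $\mathrm{occ}=\mathrm{occ}_C=1$ on which the algorithm of [1] takes $\Omega(n)$ time.
- (b) The Claim, with the core selected in [1], implies an $O(N)$-word structure for $N$ points in rank space that reports the $k$ points in an axis-parallel rectangle in $O(\lg^4N+k)$ time.
- (c) The Claim, with any choice of core, implies such a structure with query time $2^{O(\sqrt{\lg N})}+O(k)$.

With linear space and a polylogarithmic additive term, the best known cost per reported point is Chazelle's $O(\lg^\varepsilon N)$ from 1988 [2]. Improving it is an open problem [9], which was still used as a hardness barrier in 2026 [14]. On pointer machines, the structure in (b) does not exist [3]. I know of no structure achieving (c) either.

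**Theorem 3.** Fix $\varepsilon,\delta>0$ and put $Q=m\lg\sigma+\min(1,\mathrm{occ}_C)\lg n\lg\sigma$. There are indexes with the following bounds.

| | Construction time | Words | Query time |
|---|---|---|---|
| (a) | $O(n)$ | $O(g\lg\sigma)$ | $O(Q+\mathrm{occ})$ |
| (b) | $O(n+g\lg\sigma)$ | $O(g\lg^\varepsilon\sigma)$ | $O(Q+\mathrm{occ})$ |
| (c) | $O(n+g\lg\sigma)$ | $O(g)$ | $O(Q+\mathrm{occ}\lg^\varepsilon\sigma)$ |

Moreover, (d) if $\lg\sigma\le(\lg n)^{1-\delta}$, then the Claim holds as stated.

Thus we can keep either the query time or the space of the Claim and lose a factor $\lg^\varepsilon\sigma$ in the other. In (b) and (c), construction is linear provided $g\lg\sigma=O(n)$. These rows are the precise form of the trade-offs summarized in the abstract. In particular, we obtain the original space and query bounds *together* only in case (d), since Theorem 2 applies to that pair regardless of construction time.

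All algorithms are deterministic. Space means the size of the index. As in [1], a query also holds the parsed pattern. Construction may use more temporary space, although for Theorem 1 everything after computing the grammar takes $O(g)$ time and space.

### Previous work

I know of no proof of the Claim other than the argument in [1]. The closest results are these.

- Christiansen et al. [5] index any grammar in $O(g)$ words, with query time $O(m\lg n+\mathrm{occ}\lg^\varepsilon n)$ and $O(n\lg n)$ expected construction time.
- Query time $O(m\lg m+\mathrm{occ})$ is known with $O(g\lg^\varepsilon n)$ words; see [10].
- Díaz-Domínguez, Navarro and Pacheco [7] obtain $O((m\lg m+\mathrm{occ})\lg g)$ time on a closely related LMS grammar.

Cores go back to Sahinalp and Vishkin [12]. The ESP index of [13] also verifies a decomposition of the pattern around a core. Theorem 1 keeps the outline of [1]: parse, climb, verify, report. The simplification is in verification. The lowest-common-ancestor structure, the longest-common-extension queries in both directions, and the amortized table of earlier matches are all replaced by one interval test. The only nontrivial tool used for Theorem 1 is linear-time suffix tree construction for integer alphabets [8].

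## 2. The grammar

A *run* is a maximal block of equal symbols. A *valley* is a run with two neighbouring runs, both of larger symbols.

Put $T_0=T$. Cut $T_h$ into *factors* before each valley, and before its last run if that run is smaller than the preceding one. This is the LMS factorization. Name each distinct factor by a nonterminal of *level* $h+1$, ordering the names lexicographically by their factors. The sequence of names is $T_{h+1}$.

Stop when the current string has distinct symbols or at most two factors. This string, $T_{\tau-1}$, is the right-hand side of the start symbol. We write $\exp(\cdot)$ for expansion to characters.

**(G1)** Every factor except the first and last contains a valley and the next run, so it has length at least two. Hence $|T_{h+1}|\le|T_h|/2+1$ and $\tau=O(\lg n)$, and at most $2\tau$ nodes of the derivation tree have exactly one child. Also $\tau\le\sigma$.

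**(G2)** Every right-hand side has $O(\sigma)$ runs. Indeed, a factor first rises and then falls, and the start rule has distinct symbols or at most two factors.

Radix sorting the characters, and then the factors at each level, builds the grammar in $O(\sum_h|T_h|)=O(n)$ time.

## 3. Proof of Theorem 1

### The index

Let $R$ be the concatenation of all right-hand sides, with a separator $\#$ before and after each. Store:

- for each symbol, its level, its expansion length, the location of its rule, and its occurrences in $R$;
- for each position of $R$, its rule and its offset in that rule's expansion;
- the suffix tree of $R$, and the lexicographic rank of each suffix.

This takes $O(g)$ time and space.

Searching the suffix tree for a string $W$ takes $O(|W|\lg\sigma)$ time and returns the interval of ranks of the suffixes that start with $W$. Afterwards, **we can test in constant time whether $W$ occurs at a given position of $R$**, by checking whether that position's rank lies in the interval. Searching for $\#F\#$ finds the name of a factor $F$.

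### Parsing the pattern

**Lemma 1.** In $O(m\lg\sigma)$ time we can either conclude that $P$ does not occur, or write
$$P=\exp(W_1\cdots W_r),\qquad r=O(\min(\tau,\lg m)),$$
where each *piece* $W_i$ is a nonempty string of symbols of one level, with the following property.

In every occurrence of $P$ in $T$, the characters corresponding to $W_i$ are generated by consecutive siblings labelled $W_i$. These siblings lie strictly below every internal node that covers the occurrence.

*Proof.* Start with $P_0=P$. We maintain that, in every occurrence of $P$, the part not yet assigned to pieces is generated by a copy of $P_h$ in $T_h$. If $h=\tau-1$, make $P_h$ a piece and stop.

Otherwise cut $P_h$ by the rule of Section 2. Every valley of $P_h$ is a valley of $T_h$. Conversely, a cut of $T_h$ strictly inside the copy precedes either a valley of $P_h$ or a last run of $P_h$ that is smaller than its predecessor. Therefore each part of $P_h$ lies inside one factor of $T_h$. A part that starts at a valley and is followed by a valley is a whole factor.

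Replace these whole factors by their names to obtain $P_{h+1}$. If a name does not exist, $P$ does not occur. The other parts, at most three, become pieces. Stop if $P_{h+1}$ is empty. Since $|P_{h+1}|\le|P_h|/2$, the bounds on the time and on $r$ follow.

Finally, $W_1$ consists of characters. So each node of a piece either is a leaf or misses the first character of the occurrence. This proves the last assertion. ∎

Search the suffix tree for every piece, in $O(m\lg\sigma)$ total time, and stop if one is absent.

Any piece can serve as the core $C$. The choice in [1] corresponds to the last-level piece that starts at a valley, or to the first last-level piece if none does. Note that we rely only on cuts at valleys, since a cut before the last run of $P_h$ need not be present in $T_h$.

### Verifying an alignment

**Lemma 2.** Suppose we are given an index $i$ and a downward path from a nonterminal $X$ to a proper descendant $v$. In $O(\tau)$ time we can decide whether $P$ occurs in $\exp(X)$ with $\exp(W_i)$ ending where $v$ ends.

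*Proof.* We check $W_{i+1},\dots,W_r$ to the right of that point. Checking $W_i,\dots,W_1$ to its left is symmetric.

Consider the maximal proper subtrees of $X$ lying to the right of the point. At each level their roots form a suffix of one right-hand side. Read these suffixes off the path and put them on a stack, nearest on top. Each is represented by positions in $R$, and empty entries are discarded. For each piece $W$ in turn:

1. While the first symbol on the stack has a higher level than $W$, *open* it: remove it and push its right-hand side.
2. Test in constant time whether the top entry starts with $W$. If so, remove this prefix. Otherwise reject.

Also reject if the stack runs out too early.

*Correctness.* If all tests succeed, the characters match. Conversely, suppose $P$ occurs as specified. By Lemma 1, the nodes of the remaining pieces lie in the subtrees on the stack. The first node of the next piece $W$ is then on the leftmost path of the first subtree. Step 1 opens only its proper ancestors. The top entry then consists of this node and all its right siblings, so step 2 succeeds and the invariant is preserved.

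*Time.* An opened node that is not fully read at the end contains the first unread character. There are at most $\tau$ such nodes.

The fully read opened nodes form a forest. At most $r$ of them are parents of a matched piece, and each of the others has all its children in the forest. So the forest has at most $r$ leaves and, by (G1), at most $r+2\tau$ nodes with one child. Its size is $O(r+\tau)=O(\tau)$. ∎

### Reporting

An occurrence of $P$ in $\exp(X)$ is *primary* if no nonterminal child of $X$ covers it. Every occurrence in $T$ has a unique lowest internal node covering it. It therefore suffices to find each primary occurrence once, and to report it at every node labelled $X$. The next lemma is due to Claude and Navarro [6].

**Lemma 3.** After $O(g)$ preprocessing, the text positions of all nodes labelled $X$ can be listed in time proportional to their number.

*Proof.* From each symbol, follow occurrences in rules upward as long as they are unique. Store the symbol reached and the accumulated offset. One top-down pass computes all these shortcuts.

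To list positions, take the shortcut. If it leads to the start symbol, output the accumulated offset. Otherwise recurse on each of the at least two occurrences of the symbol reached. Every leaf of the recursion produces one position, and every internal node branches. ∎

### The query

The suffix tree interval of $C$ lists its occurrences in $R$. From these, enumerate the candidates by depth-first search, maintaining the offset of the window. If a candidate ends at a symbol whose expansion contains the window, verify it by Lemma 2. This costs $O(\tau)$ per candidate.

An accepted candidate gives a primary occurrence, because the climb stopped at the first nonterminal covering the window. Conversely, by Lemma 1, a primary occurrence in $X$ determines exactly one path from its copy of $C$ up to $X$, and that path is a candidate. So each primary occurrence is found exactly once.

Lemma 3 completes the query. The total time is $O(m\lg\sigma+\mathrm{cand}_C\,\tau+\mathrm{occ})$, which proves Theorem 1. ∎

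## 4. Proof of Theorem 2

The idea of encoding a point as a reversed word followed by a forward word is due to Chien et al. [4]. Here we must also keep $g$ linear and $\mathrm{occ}_C$ small. Throughout, $N$ is sufficiently large.

### A family of texts

Let $u_i,v_i$, for $1\le i\le N$, be nonempty strictly increasing strings of integers that are at least 7. Write $\overline u$ for the reverse of $u$, and put
$$T=\Big(\prod_{i=1}^N 4\;\overline{u_i}\;1\,5\,3\,6\,2\;v_i\Big)\,4\,7.$$
The level-1 rules are
$$D_i\to4\,\overline{u_i},\qquad a\to1\,5,\qquad c\to3\,6,\qquad B_i\to2\,v_i,\qquad D_{N+1}\to4\,7,$$
where equal factors share a name. Since $a<B_i<c<D_j$, the next factorization is
$$T_1=D_1\mid ac\mid B_1D_2\mid ac\mid B_2D_3\mid\cdots\mid ac\mid B_ND_{N+1}.$$
So $ac$ occurs in just one rule, $E\to ac$. Write $F_i\to B_iD_{i+1}$. Every $E$ is a valley of $T_2$, so each $EF_i$ is a right-hand side.

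For strings $u,v$ of the same kind, let $P=\overline u\,1\,5\,3\,6\,2\,v$. It occurs once for each $i$ such that $u$ is a prefix of $u_i$ and $v$ is a prefix of $v_i$. Its factorization is $\overline u\mid15\mid36\mid2v$. The core selected in [1] is therefore $C=ac$, and $\mathrm{occ}_C=1$.

### Part (a)

Let $u_i=v_i$ be the single character $6+i$, and let $u=v=7$. Then $n=8N+2$, $m=7$ and $\mathrm{occ}=1$.

The expansion of $E$ has length $4<m$, and $E$ occurs in $N$ different rules. Step 2 of Algorithm 1 in [1] therefore enumerates at least $N$ paths. The claimed bound for this query is $O(\lg^2n)$.

### Part (b)

Take $N$ points with one in each row and each column of an $N\times N$ grid. Divide each axis into $U$ strips of width $O(\lg N)$, where $U=\Theta(N/\lg N)$ is a power of two.

Build a complete binary tree over the strips, and number its nodes in breadth-first order starting from 7. Let $w(z)$ be the increasing string of numbers on the path from the root to $z$. For point $i$, let $u_i$ and $v_i$ be the strings of the leaves containing its two coordinates.

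The level-1 rules have total size $O(U\lg U)=O(N)$. The higher rules have total size $O(|T_1|)=O(N)$. Hence $g=O(N)$, while $n=O(N\lg N)$.

The pattern with $u=w(z)$ and $v=w(z')$ finds exactly the points in the product of the ranges of $z$ and $z'$. All blocks of $T$ have the same length, so a text position identifies its point. By the Claim, this query takes $O(\lg^2N)$ time plus constant time per point.

A rectangle decomposes into $O(\lg^2N)$ disjoint such products and parts of at most four strips. Scan those strips in arrays sorted by coordinate. The total time is $O(\lg^4N+k)$.

### Part (c)

We construct a text in which every possible core has few occurrences in rules. Put
$$s=\lceil\sqrt{\lg N}\rceil,\qquad B=2^s,\qquad d=\lfloor(\lg N)/s\rfloor-1,\qquad L=2^d.$$
Then $L\le B$ and $B^{d+1}\le N<B^{d+2}$.

For a coordinate $x\in[0,N)$, write $\lfloor xB^d/N\rfloor$ with $d$ digits in base $B$. For $0\le j<L$, let $x\langle j\rangle$ be the prefix with as many digits as $j$ has bits, and no digits if $j=0$.

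**The text.** Encode a point $(x,y)$ by a block with positions $0,\dots,2L-1$. For $0\le j<L$:

- position $L-1-j$ holds the character $(L-1-j,\;x\langle j\rangle)$;
- position $L+j$ holds the character $(L+j,\;y\langle j\rangle)$.

Order the characters so that a position divisible by a higher power of two gives a smaller character, with position 0 smallest. Let $T$ be the concatenation of the $N$ blocks. Its length and alphabet size are $N^{O(1)}$.

**The grammar.** By induction, for $h\le d+1$ the symbols of $T_h$ cover the aligned intervals of length $2^h$. Indeed, names respect the order of the first characters of their expansions. For $h\le d$, the symbols at even indices (counting from 0) are therefore smaller than their neighbours, so $T_h$ is cut into pairs. The construction does not stop at these levels: there are at least $N$ factors, and two blocks have the same left half because $N>B^d$.

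There are at most $2B^d$ distinct half-blocks. The rules up to level $d$ thus have total size $O(B^dL)=O(N)$. The higher rules have total size $O(|T_d|)=O(N)$. So $g=O(N)$.

**The patterns.** Fix an $a$-digit prefix for $x$ and a $b$-digit prefix for $y$, with $a,b<d$. They determine the characters at positions $L-2^a,\dots,L+2^b-1$. These characters form a pattern $P$ of length at most $L$. It occurs once for each point with the two prefixes.

Let $Y$ be any symbol whose expansion is a substring of $P$. It covers a fixed aligned interval in one half of a block. Let $e<d$ be least such that this interval lies within the $2^e$ positions of that half nearest the centre.

Then $Y$ determines the first $e$ digits of the coordinate. Any parent of $Y$ lies within the nearest $2^{e+1}$ positions, so it is determined by $Y$ and at most one more digit. Hence $Y$ has at most $B$ occurrences in rules. It follows that $\mathrm{occ}_C\le B$ for every core $C$.

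**The queries.** A rectangle decomposes into at most $(2Bd)^2$ disjoint products of prefix ranges, and parts of at most four strips of width at most $B^3$. By the Claim, each product costs $O(B\lg^2N)$ plus constant time per point. The total is $2^{O(\sqrt{\lg N})}+O(k)$. ∎

## 5. Proof of Theorem 3

We replace the climb by range queries, following [5, 6, 7]. Lemma 2 makes fingerprints unnecessary.

We use the following results of Chazelle [2]. For $N$ points in rank space and words of $\Theta(\lg N)$ bits, one can build in $O(N\lg N)$ time a range reporting structure with either

- $O(N\lg^\varepsilon N)$ words and query time $O(\lg N+k)$, or
- $O(N)$ words and query time $O(\lg N+k\lg^\varepsilon N)$.

We also keep a wavelet tree. It takes $O(N)$ words and $O(N\lg N)$ construction time, and it finds one point in a rectangle, if there is one, in $O(\lg N)$ time.

For $m=1$, the primary occurrences are just the occurrences of the character in $R$. Assume $m\ge2$.

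### Seams

For each run $Y^k$ in each right-hand side, define up to two *seams*. A seam is a gap in the rule, together with a left string and a right string.

1. If the run is not last, take the gap after it. The left string is $\exp(Y^k)$, and the right string is the expansion of the rest of the rule.
2. If $k\ge2$, take the gap after its first symbol. The strings are $\exp(Y)$ and $\exp(Y^{k-1})$.

Let $N$ be the number of seams. Then $N\le g$, and $N=O(\sigma^2)$ by (G2).

A seam *matches at* $q$, where $1\le q<m$, if its left string ends with $P[1..q]$ and its right string starts with $P[q+1..m]$.

A primary occurrence starts in some run $Y^k$. If it leaves the run, it corresponds to exactly one match of the first kind. Otherwise it is a shift, by a multiple of $|\exp(Y)|$, of exactly one match of the second kind. Conversely, every such shift that stays inside the run is a primary occurrence. So the matches yield all primary occurrences, once each and in constant time each.

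### Few values of $q$ are possible

Split every piece after its first symbol and after its first run. This at most triples $r$, and Lemmas 1 and 2 remain valid. We claim that every match is at a boundary between the new pieces.

Suppose the gap of a matching seam in the rule of $X$ falls inside an old piece. The nodes of that piece are siblings below $X$ on both sides of the gap, so they are children of $X$. The occurrence starts within the left string of the seam. Hence the part of the piece before the gap is its first run (first kind) or its first symbol (second kind). This proves the claim.

### Finding the rectangles

Sort the reversed left strings and the right strings, appending distinct end markers. Each seam becomes the point given by its two ranks. The seams that match at $q$ are the points in a product of two intervals, each defined by a prefix.

To find the interval of a prefix $V$, we use a ternary form of the usual blind search in a Patricia trie. A node represents an interval of at least two strings. It stores their longest common prefix length $\ell$, and the character $c$ at position $\ell+1$ of the middle string. Its children contain the strings whose character at that position is less than, equal to, or greater than $c$. At least two children are nonempty, so the tree has size $O(N)$.

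Descend by comparing $V[\ell+1]$ with $c$. Stop when $\ell\ge|V|$ or at most one string remains. No string with prefix $V$ is ever discarded. So if such a string exists, the final interval is exactly right.

Every step shrinks the interval, and either halves it or increases $\ell$. A search therefore takes $O(\lg N+\min(m,N))$ time.

Apart from the markers, all the strings are substrings of $T$ or of its reverse. Standard $O(n)$ preprocessing gives their common prefix lengths in constant time. Sorting them and building the two trees thus takes $O(n+N\lg N)$ time.

### The query

Compute the pieces, and stop if one is absent from $R$. Otherwise $\mathrm{occ}_C\ge1$.

For each piece boundary $q$, run the two blind searches and take one point of the resulting rectangle, if it is nonempty. Test whether this seam matches at $q$, using the lengths of its two strings and Lemma 2.

- If it matches, both intervals are right, and we report the whole rectangle.
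- If it does not, no seam matches at $q$, since otherwise both intervals would have been right.

Finish with Lemma 3.

The searches cost $O(r\lg N+r\min(m,N))$, which is $O(m\lg\sigma)$. Indeed, if $m\le N^2$ then $r=O(\lg N)$, and otherwise $rN=O(\sqrt m\lg m)=O(m)$.

The verifications cost $O(r\tau)$, which is $O(m+\lg n\lg\sigma)$. Indeed, if $m\ge\tau^2$ then $r\tau=O(m)$, and otherwise $r=O(\lg\tau)=O(\lg\sigma)$.

So a query takes $O(Q+\mathrm{occ})$ time, plus the per-point cost of reporting at most $\mathrm{occ}$ points.

### The four cases

Chazelle's two structures give (b) and (c).

For (a), use (b) if $N\lg N\le n$, in which case construction takes $O(n)$ time. Otherwise use the suffix tree of $T$, whose size is then $O(n)=O(g\lg\sigma)$.

For (d), use the first structure with $\varepsilon=\delta$. It occupies $O(N\lg^{1+\delta}N)=O(N\lg n)$ bits, so its $\Theta(\lg N)$-bit words can be packed into $O(g)$ machine words with constant-time access. Also $N\lg N=O(\sigma^2\lg\sigma)=O(n)$. All three bounds of the Claim follow. ∎
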